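# On Triplet Horizon Molecules and the Area Law in Causal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Marr's triplet horizon molecules behave in every dimension $d\ge3$. The $l$-triplet has infinite expected number, and so has the $\Lambda$-triplet on a null hypersurface. The $z$-triplet is finite in the flat collapse model and obeys an area law there, with one constant for null and spacelike hypersurfaces. In curved spacetimes, with a compactly supported cutoff, we find its continuum limit and prove convergence in $L^1$. The limit depends only on where the hypersurface cuts the horizon. As the cutoff is removed, it becomes a fixed multiple of the area for bifurcate Killing horizons. It lies between two universal multiples of the area for event horizons obeying the null energy condition. We also show that in two dimensions the Dou–Sorkin link count tends to $\pi^2/6$ on a spacelike hypersurface.

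## 1 Introduction

A black hole carries an entropy proportional to the area of its horizon [1]. For ordinary matter, a finite entropy signals a finite number of constituents, and counting them gives a first estimate of its value. Causal set theory [2] allows such a count for a horizon $\mathcal H$. One looks for small subcausets, called horizon molecules, whose number measures the area of the cut $\mathcal J=\mathcal H\cap\Sigma$ made by a hypersurface $\Sigma$. Since $\Sigma$ only specifies a time, the answer should be the same for every $\Sigma$ through $\mathcal J$, whether spacelike or null.

The first proposal, due to Dou and Sorkin [3], used links crossing both $\mathcal H$ and $\Sigma$. It gives $\pi^2/6$ in two dimensions for null $\Sigma$, but diverges in higher dimensions. Marr [4] added a third element in three different ways and evaluated the resulting counts in two dimensions. She argued qualitatively that the $\Lambda$-triplet still diverges in higher dimensions, while the $z$- and $l$-triplets should not.

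Barton et al. [5] then moved the whole molecule to the past of $\Sigma$. They obtained an area law in all dimensions for spacelike $\Sigma$, later checked numerically in Schwarzschild spacetime [6]. Machet and Wang [7] found that on a null $\Sigma$ this molecule gives a different constant even in flat space, and argued that curvature distorts the area law.

None of these works gives a molecule for which null and spacelike hypersurfaces are shown to agree in $d>2$. Dou's review [8] leaves two questions open about the early proposals: whether the $z$- and $l$-triplets work beyond two dimensions, and whether the spacelike and null link counts agree in two dimensions. We answer both.

- For the $z$-triplet we find the continuum limit in curved spacetime and prove that it is independent of $\Sigma$ (Theorem 1).
- This limit is an exact area law for the equilibrium and non-equilibrium models. Under the null energy condition it is always comparable to the area (Theorem 2), but the coefficient is not constant in general (Proposition 3).
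- In the flat collapse model the $z$-triplet needs no infrared cutoff (Theorem 4), whereas the $l$-triplet diverges, contrary to the expectation in [4] (Theorem 5).
- The spacelike link count in two dimensions tends to $\pi^2/6$ (Proposition 6).

The main tool is Penrose's plane wave limit [9], taken along the horizon generators. Its relevance to long, thin causal intervals was noticed by Belenchia, Benincasa and Dowker [10], and such intervals also appear in [7]. Most of the work here lies in the uniform estimates that justify passing to this limit.

## 2 Background and Terminology

Let $(\mathcal M,g)$ be a smooth globally hyperbolic spacetime of dimension $d=n+2$, sprinkled at density $\rho=\ell^{-d}$. Except in Section 6 we take $d\ge3$. We write $p\prec q$ for $q\in I^+(p)$, and $I(p,q)=I^+(p)\cap I^-(q)$. The letters $c,C$ denote positive constants independent of $\rho$. Standard causal theory [11] is used freely.

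The black hole is an open future set $\mathcal M_+$, with boundary $\mathcal H$ and exterior $\mathcal M_-$. The past of $\Sigma$ is an open past set $\mathcal M^-$, with boundary $\Sigma$ and exterior $\mathcal M^+$. As in [5], $\mathcal M^-_+=\mathcal M^-\cap\mathcal M_+$, and so on.

**Definition 1.** The cut $\mathcal J=\Sigma\cap\mathcal H$ is *regular* if the following hold.

1. $\mathcal J$ is compact, $\Sigma$ is smooth near $\mathcal J$, and $\Sigma$ is transverse there to the generators of $\mathcal H$.
2. Each generator through $\mathcal J$ has a past endpoint and no future endpoint.
3. These generators, without their endpoints, form a smooth null hypersurface $\mathcal H^\circ$ that is open in $\mathcal H$.

Nothing is assumed about the set of past endpoints, which may contain creases and caustics. The hypersurface $\Sigma$ may be spacelike, null or of mixed type.

For $p\in\mathcal M^-_-$ and $q\in\mathcal M^+_+$ with $p\prec q$, put
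$$
\mathcal R(p,q)=I(p,q)\cup\big(I^+(p)\cap\mathcal M^-_-\big)\cup\big(I^-(q)\cap\mathcal M_+\big),\qquad V(p,q)=\operatorname{vol}\mathcal R(p,q).
$$

**Definition 2 (Dou–Sorkin, Marr).** Two such sprinkled elements form a *link molecule* if $\mathcal R(p,q)$ contains no element. If it contains exactly one element $r$, then $(p,r,q)$ is

- a *$z$-triplet* if $r\in I(p,q)\cap\mathcal M^-_+$;
- an *$l$-triplet* if $r\in I(p,q)\cap\mathcal M^+_-$;
- a *$\Lambda$-triplet* if $r\in\big(I^-(q)\cap\mathcal M^-_+\big)\setminus I^+(p)$.

Let $W_z,W_l,W_\Lambda$ be the volumes of these three regions. The Mecke formula [12] gives
$$
\langle\mathbf H_\bullet\rangle=\rho^3\int_{\mathcal M^-_-}dp\int_{\mathcal M^+_+}dq\;W_\bullet(p,q)\,e^{-\rho V(p,q)}. \tag{1}
$$

Definition 2 makes precise the verbal descriptions in [8]. As a check, in the two-dimensional collapse model with null $\Sigma$, the leading terms of (1) are the integrals over $0<a<1<b$ of
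$$
\frac{1-a}{b^2(b-a)},\qquad \frac{b-1}{b(b-a)^2},\qquad \frac{a}{b^2(b-a)} .
$$
These equal $2-\pi^2/6$, $1$ and $\pi^2/6-1$, which are Marr's three values.

## 3 The $z$-triplet in curved spacetime

### 3.1 The general setup

Take the generator through a point of $\mathcal J$. Choose its affine parameter $s\in(0,T)$ so that the endpoint is at $s=0$ and the cut is at $s=1$. Let $\gamma(s)$ be the metric of the horizon cross-sections, in a basis that is Lie transported along the generator and orthonormal at $s=1$. Put
$$
\mu=\sqrt{\det\gamma},\qquad K(s,s')=\int_s^{s'}\gamma^{-1}.
$$

The associated plane wave is $\bar g=-2\,du\,ds+\gamma_{AB}(s)\,dy^Ady^B$, with volume element $\mu\,du\,ds\,d^ny$. In it, $x\prec x'$ holds exactly when $s<s'$ and
$$
h(x,x'):=u'-u-\tfrac12(y'-y)\cdot K(s,s')^{-1}(y'-y)>0. \tag{2}
$$

Define $V$ and $W_z$ in the plane wave using $\mathcal M_\pm=\{\pm u>0\}$ and $\mathcal M^\pm=\{\pm(s-1)>0\}$. With $q=(U,b,0)$ and $p=(u_p,a,y_p)$, set
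$$
f(b)=\int_0^\infty dU\int_{\mathcal M^-_-}dp\;W_z\,e^{-V},\qquad Z=\int_1^T\mu(b)f(b)\,db. \tag{3}
$$

Let $\chi:\mathcal M\to[0,1]$ be continuous with compact support. Let $\mathbf H_z^\chi$ count the $z$-triplets with weight $\chi(p)\chi(q)$. Let $Z_\chi$ be (3) with the values of $\chi$ at the generator points $s=a$ and $s=b$ inserted as factors. By monotone convergence, $Z_\chi\uparrow Z$ as $\chi\uparrow1$.

**Theorem 1.** *For every regular cut,*
$$
\ell^{\,d-2}\,\mathbf H_z^\chi\longrightarrow\int_{\mathcal J}Z_\chi\,dA\qquad\text{in }L^1\text{ as }\rho\to\infty .
$$
*In particular the limit is the same for all $\Sigma$ through $\mathcal J$.*

### 3.2 Two estimates for thin intervals

Fix a unit timelike vector field, and let $|x|$ be the time component of a future causal vector $x$.

In a compact set $\mathcal K$, any $r\prec q$ are joined by a timelike geodesic, so $q=\exp_rw$. Moreover $|w|\le C$, since otherwise a limit geodesic would be imprisoned. The Jacobian of $\exp$ is bounded on such vectors. We use only this upper bound, so conjugate points cause no difficulty.

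**Lemma 1.** *For future causal $w\neq0$, the future causal vectors $x$ with $|g(x,w)|\le\eta$ and $\sigma_1\le|x|\le\sigma_2$ have measure at most*
$$
C\,(\eta/|w|)^{d/2}\int_{\sigma_1}^{\sigma_2}\sigma^{n/2}\,d\sigma .
$$

*Proof.* Let $\hat w$ be the spatial direction of $w$. Then $|g(x,w)|\ge\frac12|w|(x^0-\vec x\cdot\hat w)$. At $x^0=\sigma$, the vector $\vec x$ therefore lies in a cap of height $2\eta/|w|$ of the ball of radius $\sigma$ in $\mathbb R^{n+1}$. This cap has volume at most $C(\eta/|w|)^{1+n/2}\sigma^{n/2}$. ∎

**Lemma 2.** *If $p=\exp_r(-x)$, $r$ and $q=\exp_rw$ lie in $\mathcal K$, with $x,w$ future causal, then $\operatorname{vol}I(p,q)\ge c\,|g(x,w)|^{d/2}$.*

*Proof.* Multiplying $x$ and $w$ by a small fixed factor shrinks the interval, so we may work in a small convex normal neighbourhood of $r$. Let $\Phi$ be the squared geodesic interval, positive for timelike separation. Put
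$$
E(z,w)=\Phi(\exp_rz,\exp_rw)+g(z-w,z-w).
$$
This function is smooth and symmetric, and $E(z,0)=0$. By the Gauss lemma, $E$ and $\partial_zE$ vanish for $z\in\mathbb Rw$. Taylor's theorem gives, in Euclidean norms,
$$
|E(z,w)|\le C\|w\|\operatorname{dist}(z,\mathbb Rw)^2\qquad\text{for }\|z\|\le\|w\| .
$$
The distance here is at most twice the least height of the triangle with vertices $0,z,w$.

Let $D$ be the closed flat diamond from $-x$ to $w$. Its proper time satisfies $\tau^2\ge2|g(x,w)|$, and $D$ lies within Euclidean distance $C\tau$ of a line. Every triangle with vertices in $D$ thus has least height at most $C\tau$. Since $0\in D$, a small enough neighbourhood gives $|E(z,w)|\le\tau^2/32$ and $|E(z,-x)|\le\tau^2/32$ for all $z\in D$.

Shrink $D$ by a factor $2$ about its centre. Points of the smaller diamond have flat squared proper time at least $\tau^2/16$ from both tips of $D$. Their images therefore lie in $I(p,q)$, and fill a volume at least $c\tau^d$. ∎

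Integrating over $x$, the two lemmas give, for fixed $r\prec q=\exp_rw$,
$$
\rho\int_{p\in\mathcal K,\ p\prec r}e^{-\frac12\rho\operatorname{vol}I(p,q)}\,dp\le C\,|w|^{-d/2}. \tag{4}
$$
If $|x|$ is restricted to an interval of length $\delta$, the bound gains a factor $\delta$.

### 3.3 Coordinates adapted to the horizon

Foliate $\Sigma$ near $\mathcal J$ by spacelike surfaces $\mathcal J_u$, with $\mathcal J_0=\mathcal J$ and $u$ increasing into $\mathcal M_+$. From each $\mathcal J_u$ send out the normal null geodesics of the same family as the generators. Label them by $y\in\mathcal J$. Choose the affine parameter $v$ so that $v=0$ on $\Sigma$ and $k=\partial_v$ satisfies $g(k,\partial_u)=-1$.

In a thin neighbourhood of any compact part of $\mathcal H^\circ$ these are coordinates, which we call a *chart*. There $\mathcal M_\pm=\{\pm u>0\}$, $\mathcal M^\pm=\{\pm v>0\}$, and
$$
g=-2\,du\,dv+\alpha\,du^2+2\beta_A\,du\,dy^A+\gamma_{AB}\,dy^Ady^B . \tag{5}
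$$
The causal character of $\Sigma$ enters only through $\alpha$ and $\beta$.

Put $t=v+C_0u$ with $C_0$ large. By (5), future causal curves in a chart obey $\dot u\ge0$, $\dot t>0$ and $\dot u^2+|\dot y|^2\le C\dot u\,\dot t$. Cauchy–Schwarz then gives
$$
|\Delta y|^2\le C\,\Delta u\,\Delta t . \tag{6}
$$
Along a causal geodesic,
$$
|\ddot u|=\tfrac12\,|\partial_vg_{ab}\,\dot x^a\dot x^b|\le C\dot u\,\dot t ,
$$
so $\dot u$ changes by at most a bounded factor.

Now let $q$ lie in a chart, away from its boundary, and let $r=\exp_q(-w')\in\mathcal M_+\cap\mathcal K$. A fixed fraction of the geodesic from $q$ to $r$ lies in the chart, where $0<u\le u_q$. Hence
$$
|g(k,w')|\le C\,u_q . \tag{7}
$$

Finally, put $V_1(q)=\operatorname{vol}(I^-(q)\cap\mathcal M_+)$. Consider the box
$$
\tfrac14u_q<u<\tfrac12u_q,\qquad \delta_0<v_q-v<2\delta_0,\qquad |y-y_q|<c\sqrt{u_q},
$$
with $\delta_0$ small and fixed. Straight coordinate lines from this box to $q$ are timelike, so
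$$
V_1(q)\ge c\,u_q^{d/2}. \tag{8}
$$
In the same way $\operatorname{vol}(I^+(p)\cap\mathcal M^-_-)\ge c|u_p|^{d/2}$ when $v_p$ is negative and bounded away from $0$.

### 3.4 Proof of Theorem 1

All three elements of a counted triplet lie in a compact set $\mathcal K$. Write $\langle\mathbf H^\chi_z\rangle=\rho\int\chi(q)F(q)\,dq$, where
$$
F(q)=\rho^2\int_{r\in\mathcal M^-_+,\ r\prec q}dr\int_{p\in\mathcal M^-_-,\ p\prec r}dp\;\chi(p)\,e^{-\rho V(p,q)} .
$$

**Step 1: a dominating function.** Suppose $V_1(q_j)\to0$ along a sequence of possible triplets. Then any limit $q$ lies on $\mathcal H$, and is reached by a causal curve from a limit $r\in\overline{\mathcal M^-_+}$. Such a curve stays in $\mathcal H$ and meets $\Sigma$, so it is part of a generator through $\mathcal J$. Consequently $V_1\ge c$ for $q$ outside a chart around the relevant part of $\mathcal H^\circ\cap\{v\ge0\}$. These $q$ contribute $O(\rho^3e^{-c\rho})$.

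Inside the chart write $u_q=\ell^2U$, and use $V\ge\frac12V_1+\frac12\operatorname{vol}I(p,q)$. Integrate over $p$ using (4), and over $r=\exp_q(-w')$ using (7) and Lemma 1. The norms $|w|$ and $|w'|$ are comparable, and they exceed $cv_q$ because $r\in\mathcal M^-$. With (8) this gives
$$
F(q)\le C\,U^{d/2}e^{-cU^{d/2}}\int_{cv_q}^{C}\frac{d\sigma}{\sigma}\le C\,U^{d/2}e^{-cU^{d/2}}\big(1+|\log v_q|\big).
$$
Also $\ell^n\rho\,dq=\sqrt{\det\gamma}\;dU\,dv_q\,d^ny$. By dominated convergence, it suffices to find the limit of $F$ at fixed $(U,v_q,y_0)$.

**Step 2: the causal order.** Let $\Gamma(v)$, $v\ge-L$, be the generator through $y_0$, with endpoint $\Gamma(-L)$. Since $\mathcal H$ is achronal and smooth along $\mathcal H^\circ$,
$$
J^-(\Gamma(v))\cap\overline{\mathcal M_+}=\Gamma([-L,v]),\qquad J^+(\Gamma(v))\cap\overline{\mathcal M_-}=\Gamma(\{v'\ge v\})
$$
for $v>-L$. The causal relation is closed. Hence, if $p\to\Gamma(v_p)$ and $q\to\Gamma(v_q)$ with $-L<v_p<0<v_q$, each of the three parts of $\mathcal R(p,q)$ eventually lies in any neighbourhood of the corresponding generator segment. Indeed, a timelike curve from $p$ or $q$ leaving that neighbourhood would give a limit point on its boundary. For the same reason, causal curves between points approaching $\Gamma$ away from its endpoint remain in a chart.

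Rescale by $u=\ell^2\hat u$ and $y=y_0+\ell\hat y$. By (5), $\ell^{-2}g$ converges uniformly on bounded sets to $\bar g$. The change $s=1+v/L$, $\hat u\mapsto L\hat u$ brings $\bar g$ to the form used in Section 3.1.

If two rescaled points are $\bar g$-timelike related, they are $g$-timelike related for small $\ell$. Conversely, a $g$-causal curve between them stays bounded in the rescaled coordinates, by (6). Along it $\tilde v=v+C\ell\hat u$ is nondecreasing, and
$$
(1-o(1))\,\gamma(\tilde v)(\hat y',\hat y')\le2\hat u'\tilde v' .
$$
Cauchy–Schwarz then yields $h\ge-o(1)$. So the causal relation converges to (2) off a set of measure zero.

**Step 3: the volumes.** Fix rescaled $p$ with $-L<v_p<0$. The set $\mathcal R(p,q)\cap\mathcal M_-$ is bounded in the rescaled coordinates by (6), so its rescaled volume converges.

The points of $I^-(q)\cap\mathcal M_+$ have the form $\exp_q(-w')$, with $w'$ approaching the segment from $0$ to $(v_q+L)k$. By (7) and Lemma 1, those with $|w'|$ within $\delta$ of the far end have volume at most $C\delta\ell^d$. The others lie in a chart and are bounded there after rescaling. Letting $\delta\to0$, we find that $\rho V(p,q)$ tends to the plane wave volume.

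**Step 4: the integrals over $r$ and $p$.** Split the $r$-integral in the same way. By (4), the part near the endpoint contributes $O(\delta)$, and on the remainder the $p$-integral is bounded. We may therefore fix a rescaled $r$ with $-L<v_r<0$.

Suppose $V(p,q)\to0$ along a sequence $p=\exp_r(-x)$. Lemma 2 forces every limit of $x$ to be parallel to $k$, so $p$ accumulates on the geodesic $\Gamma$ or on its past extension. Beyond the endpoint this extension lies in the open set $\mathcal M^-_-$, where $V\ge c$. Thus, up to $O(\rho e^{-c\rho})$, only $x$ close to the segment from $0$ to $(v_r+L)k$ contribute.

By the remark after (4), those $x$ within $\delta$ of the far end contribute $O(\delta)$. The other $p$ lie in a chart. There $\rho V\ge c|\hat u_p|^{d/2}$ and $|\hat y_p-\hat y_r|^2\le C(\hat u_r-\hat u_p)$, so dominated convergence applies. Letting $\delta\to0$ gives
$$
\ell^n\langle\mathbf H_z^\chi\rangle\to\int_{\mathcal J}Z_\chi\,dA .
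$$

**Step 5: concentration.** Multiply the weight by a further continuous cutoff. It confines $p,r,q$ to one chart, with $|u|\le B\ell^2$ and transverse separations at most $B\ell$. Call the resulting count $\mathbf H_*$. By the preceding steps, $\limsup\ell^n\langle\mathbf H^\chi_z-\mathbf H_*\rangle$ is arbitrarily small once $B$ and the chart are large. It remains to show $\operatorname{Var}(\ell^n\mathbf H_*)\to0$.

Apply the Mecke formula to pairs of triplets. Pairs that share an element, or whose labels $y_q,y_{q'}$ are within $\delta$, contribute at most $C\ell^{-n}+C\delta^n\ell^{-2n}$ to $\langle\mathbf H_*^2\rangle$, even with all emptiness conditions dropped. Any other pair occurs with probability at most
$$
e^{-\rho V}\,e^{-\rho V'}\,e^{\rho\operatorname{vol}(\mathcal R\cap\mathcal R')}\le1 .
$$
The two regions approach distinct generators, and by Step 3 their parts near the endpoints are negligible. Hence $\rho\operatorname{vol}(\mathcal R\cap\mathcal R')\to0$ pointwise. Bounded convergence gives $\limsup\operatorname{Var}(\ell^n\mathbf H_*)\le C\delta^n$, and $\delta$ is arbitrary. ∎

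## 4 The area law

### 4.1 Black holes in and out of equilibrium

For a bifurcate Killing horizon with complete generators, let $\mathcal M_+$ be the future of the compact bifurcation surface. Expansion and shear vanish, so $\gamma(s)=\mathbb 1$. This covers the eternal Schwarzschild and subextremal Kerr black holes. Denote the resulting value of (3) by $Z_{\rm stat}$.

The non-equilibrium model of [3,8] is a null shell whose collapse is pushed to future infinity. Then $\mathcal M$ is Minkowski space, $\mathcal M_+=I^+(o)$ for a point $o$, and $\gamma(s)=s^2\mathbb 1$ for every cut. Denote the resulting value by $Z_{\rm cone}$.

Both numbers depend only on $d$.

**Theorem 2.** *If a generator is future complete and $\mathrm{Ric}(k,k)\ge0$ along it, then $c_d\le Z\le C_d$, with positive constants depending only on $d$. In particular $Z_{\rm stat}$ and $Z_{\rm cone}$ are finite and positive. For every regular cut of these two types of horizon, respectively,*
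$$
\lim_{\chi\uparrow1}\ \lim_{\rho\to\infty}\ell^{\,d-2}\mathbf H^\chi_z=Z_{\rm stat}\operatorname{Area}(\mathcal J)\qquad\text{and}\qquad Z_{\rm cone}\operatorname{Area}(\mathcal J).
$$

*Proof.* All constants in this proof depend only on $d$. Put
$$
j(s,s')=\big(\mu(s)\,\mu(s')\det K(s,s')\big)^{1/2}.
$$
Then $j^2$ is the determinant of the Jacobi matrix that vanishes at $s$ with unit derivative. By the Raychaudhuri equation, $j^{2/n}$ is concave in each argument, and $j\le(s'-s)^{n/2}$.

Likewise $\Omega=\mu^{1/n}$ is concave. Being positive on $(0,\infty)$, it is nondecreasing, while $\Omega(s)/s$ is nonincreasing.

*Volumes.* Let $\omega$ be the volume of $\{0<u<1-|y|^2/2\}\subset\mathbb R^{n+1}$. By (2), the slice of $I^-(q)\cap\mathcal M_+$ at parameter $s$ has measure
$$
\omega U^{d/2}\mu(s)\det K(s,b)^{1/2}=\omega U^{d/2}\,j(s,b)\sqrt{\mu(s)/\mu(b)} . \tag{9}
$$
So $V_1=\omega U^{d/2}G(b)$, where $G(b)=\int_0^b\mu(s)\det K(s,b)^{1/2}ds\le b^{d/2}$. Minkowski's determinant inequality gives $\det K(s,b)^{1/n}\ge\int_s^b\Omega^{-2}$. Since $\Omega(s)/s$ is nonincreasing,
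$$
G(b)\ge\int_0^b\big(s(1-s/b)\big)^{n/2}ds=G_{\rm cone}(b)=c\,b^{d/2}. \tag{10}
$$

For $r$ at parameter $s\in(a,b)$, put $K_1=K(a,s)$, $K_2=K(s,b)$ and $P=(K_1^{-1}+K_2^{-1})^{-1}$. Completing the square gives
$$
h(p,q)=h(p,r)+h(r,q)+\tfrac12\,\xi\cdot P\xi,\qquad \xi=K_1^{-1}(y_r-y_p)-K_2^{-1}(y_q-y_r).
$$
Integrating over $r$ and using the concavity of $j^{2/n}$, we obtain
$$
\operatorname{vol}I(p,q)=\omega\,h(p,q)^{d/2}\int_a^b\frac{j(a,s)\,j(s,b)}{j(a,b)}\,ds\ \ge\ c\,h(p,q)^{d/2}\,(b-a)\,j(a,b). \tag{11}
$$
Now fix $r,q,a$ instead. The same identity shows that the points $p\prec r$ at parameter $a$ with $h(p,q)\le\eta$ have measure at most
$$
\omega\,\eta^{d/2}\mu(a)\frac{\det K_1}{\det P^{1/2}}=\omega\,\eta^{d/2}\,\frac{j(a,s)\,j(a,b)}{j(s,b)} .
$$
By (11), the integral of $e^{-\operatorname{vol}I(p,q)/2}$ over this slice of points $p\prec r$ is at most $Cj(a,s)/[(b-a)\,j(s,b)]$.

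*Upper bound.* Multiply this by (9). The factor $j(s,b)$ cancels, and $\mu(s)\le1$ and $j(a,s)\le1$ for $s\le1$. Therefore
$$
f(b)\le\frac{C}{\sqrt{\mu(b)}}\int_0^\infty U^{d/2}e^{-V_1/2}\,dU\int_0^1\frac{1-a}{b-a}\,da\le\frac{C\,G(b)^{-1-2/d}}{b\sqrt{\mu(b)}} .
$$
Using (10) and $\mu(b)\le b^n$, we get
$$
\mu(b)f(b)\le C\,b^{-3}, \tag{12}
$$
which is integrable on $(1,\infty)$.

*Lower bound.* Let $S=\frac12\gamma^{-1}\gamma'$. The expansion $\theta=\operatorname{tr}S$ satisfies $0\le\theta\le n/s$ and $\theta'\le-\operatorname{tr}S^2$. Hence $\int_{1/2}^2\operatorname{tr}S^2\le2n$, and so $c\le\gamma\le C$ on $[\frac12,2]$. Restrict (3) to
$$
\tfrac12<a<\tfrac34,\qquad \tfrac32<b<2,\qquad 1<U<2,\qquad -1<u_p<0,\qquad |y_p|<c .
$$
On this set $V\le C$ and $W_z\ge c$, so $Z\ge c_d$. The area laws now follow from Theorem 1. ∎

### 4.2 The coefficient during collapse

In two dimensions $\gamma$ is absent from (3), and $Z=2-\pi^2/6$ for every complete generator. This universality does not extend to higher dimensions.

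Consider a smooth spherical collapse with a flat interior, obeying the null energy condition. Let $R(\lambda)$ be the area radius of the horizon at affine distance $\lambda$ from its tip. The function $R$ is concave. We choose units so that $R(\lambda)=\lambda$ for $\lambda\le1$, and assume this fails for some larger $\lambda$.

**Proposition 3.** *For a cut at $\lambda=1/N$, there is $\kappa>0$ such that $Z=Z_{\rm cone}-\kappa N^{-2}+o(N^{-2})$ as $N\to\infty$.*

*Proof.* Here $\gamma(s)=N^2R(s/N)^2\,\mathbb 1$. The value $f(b)$ involves only $s\le b$, so it agrees with the cone value for $b\le N$. In view of (12), it suffices to find the limit of $N^3\mu(b)f(b)$ at $b=N\beta$, for fixed $\beta>1$.

Put $U=\hat U/N$, $h(p,q)=\hat h/N$ and $y_p=\hat y/\sqrt N$. For $s\le1$ we have $K(s,b)\to1/s$. Hence $N^{d/2}W_z$ tends to a function $\hat W(\hat U,\hat h,a,\hat y)$ that is independent of $R$ and $\beta$. It is homogeneous of degree $d/2$ under $(\hat U,\hat h,\hat y)\mapsto(\nu\hat U,\nu\hat h,\sqrt\nu\,\hat y)$. The limiting domain $\hat U-\hat h<\frac12a|\hat y|^2$ is invariant under this scaling.

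To find the limit of $V$, use coordinates $(Nu,\,s/N,\,Ny)$. In them the volume element and the set $I^-(q)$ do not depend on $N$, and $I^+(p)$ tends to the half-space $Nu>\hat U-\hat h$. The set $I^+(p)\cap\mathcal M^-_-$ has volume $O(N^{-d/2})$. Therefore
$$
V\to\omega\,G_R(\beta)\max(\hat U,\hat h)^{d/2},\qquad G_R(\beta)=\int_0^\beta R(\sigma)^n\Big(\int_\sigma^\beta R^{-2}\Big)^{n/2}d\sigma .
$$

For domination, (9)–(11) give $N^{d/2}W_z\le C\hat U^{d/2}$ and $V\ge c(\hat U^{d/2}+\hat h^{d/2})$. If $W_z>0$, the slices of $I(p,q)$ and $I^-(q)\cap\mathcal M_+$ meet at some $s\le1$. Their transverse centres are $y_pK(s,b)/K(a,b)$ and $0$, and their radii are at most $\sqrt{2hK(s,b)}$ and $\sqrt{2UK(s,b)}$. This forces $|\hat y|\le C(\hat U^{1/2}+\hat h^{1/2})/a$. The measure contains the factor $\mu(a)=a^n$, so these bounds give an integrable majorant.

By dominated convergence and homogeneity,
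$$
N^3\mu(N\beta)f(N\beta)\to C_1\,R(\beta)^n\,G_R(\beta)^{-2-2/d},
$$
where $C_1>0$ is independent of $R$ and $\beta$. Hence
$$
\kappa=C_1\int_1^\infty\Big(\beta^nG_{\rm cone}(\beta)^{-2-2/d}-R(\beta)^nG_R(\beta)^{-2-2/d}\Big)\,d\beta .
$$
We have $G_R\ge G_{\rm cone}$ as in (10), and $R(\beta)\le\beta$ with strict inequality on an interval. Since $n\ge1$, it follows that $\kappa>0$. ∎

### 4.3 Infrared finiteness

We now remove the cutoff altogether in the flat collapse model, which is where the links diverge. Let $t$ be Minkowski time and $o$ the origin. We treat the two hypersurfaces considered in [8]: the spacelike plane $t=1$, and the null cone $\partial I^-(i)$ with $i=(2,\vec0)$. They have the same cut.

**Theorem 4.** *For both hypersurfaces, $\langle\mathbf H_z\rangle$ is finite at every density, and $\ell^{\,d-2}\mathbf H_z\to Z_{\rm cone}\operatorname{Area}(\mathcal J)$ in $L^1$.*

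*Proof.* Write $\operatorname{vol}I(p,q)=\zeta\,\tau(p,q)^d$, with $\tau$ the proper time. For a class of triples, let $m(\varepsilon)$ bound the measure of those with $V\le\zeta\varepsilon^d$. The expected number of $z$-triplets in the class is at most
$$
\rho^3\int_0^\infty m(\varepsilon)\,d\big(1-e^{-\rho\zeta\varepsilon^d}\big).
$$
A bound $m=C\varepsilon^\nu$ thus gives $C\rho^{3-\nu/d}$. A polynomial bound that vanishes for $\varepsilon<c$ gives a finite and exponentially small contribution.

Put $x=r-p$ and $w=q-r$. We always have $0<t_r<2$, $\tau(o,q)\le\varepsilon$ and $\tau(p,q)\le\varepsilon$.

*Distant $q$.* Let $D\le t_q\le2D$ and $t_p\ge-X$, with $D\ge4$ and $X\ge2$. The points $q$ have measure at most $C\varepsilon^2D^n$. Also $|g(r-o,q-o)|\le\varepsilon^2$ and $|g(x,w)|\le\varepsilon^2$. Applying Lemma 1 first to $r$ and then to $p$,
$$
m\le C\varepsilon^2D^n\,(\varepsilon^2/D)^{d/2}\,(\varepsilon^2X/D)^{d/2}=C\varepsilon^{2d+2}X^{d/2}D^{-2}.
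$$
Summing over dyadic $D$ has two consequences. The triplets with $t_p\ge-2$ and $t_q\ge D$ have mean at most $C\rho^{n/d}D^{-2}$. The triples with $t_p\ge-X$ and arbitrary $q$ have $m$ bounded by a polynomial in $X$ and $\varepsilon$.

*Distant $p$, spacelike $\Sigma$.* If $t_p<-2$, then $V\ge\operatorname{vol}(I^+(p)\cap\{t<0\})=c|t_p|^d$. So $\varepsilon\ge c$ and $|t_p|\le C\varepsilon$, and the contribution is exponentially small.

*Distant $p$, null $\Sigma$.* If $t_p<-2$, the interval from $p$ to the midpoint of $p$ and $i$ lies in $\mathcal M^-_-$. Hence $\tau(p,i)\le2\varepsilon$. The range $2<|t_p|\le8\varepsilon^2$ is again exponentially small.

Otherwise $X\le|t_p|\le2X$ for a dyadic $X\ge\max(2,4\varepsilon^2)$. The points $p$ have measure at most $C\varepsilon^2X^n$. Since $|g(i-r,i-p)|\le4\varepsilon^2$, Lemma 1 bounds the measure of $r$ by $C(\varepsilon^2/X)^{d/2}$.

The vector $\xi=(r-o)+x$ satisfies $|g(\xi,w)|\le\varepsilon^2$ and
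$$
-g(\xi,\xi)\ge2|g(i-o,x)|-2|g(i-r,x)|\ge4X-4\varepsilon^2\ge3X .
$$
In the rest frame of $\xi$, this bounds the measure of $w$ by $C\varepsilon^{2d}X^{-d/2}$. Altogether $m\le C\varepsilon^{3d+2}X^{-2}$. Summing over $X$ gives a contribution $O(\rho^{-2/d})$.

The remaining triplets have $t_p\ge-2$ and $t_q\le D$, so they lie in a compact set. This proves finiteness. If $\chi=1$ on that set, then $\ell^n\langle\mathbf H_z-\mathbf H_z^\chi\rangle\le CD^{-2}+o(1)$. Apply Theorem 1 and let $D\to\infty$. ∎

## 5 The failure of the $l$- and $\Lambda$-triplets

We keep the setting of Section 4.3. The mechanism below is the one identified qualitatively in [4] for links and $\Lambda$-triplets. The new point is that the third element of the $l$-triplet does nothing to suppress it.

**Theorem 5.** *For every $d\ge3$ and every $\rho>0$, $\langle\mathbf H_l\rangle=\infty$ for both hypersurfaces, and $\langle\mathbf H_\Lambda\rangle=\infty$ for the null one.*

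*Proof.* Take two points at spacelike distance $\lambda$. Let $Q$ be the part of their common future where both squared proper times $\tau_1^2,\tau_2^2$ lie in $[1,2]$. Choose a frame in which the two points have $t=0$ and $y=0$, with $y\in\mathbb R^n$ transverse to their separation. On $Q$ the volume element is
$$
\frac{d\tau_1^2\,d\tau_2^2\,d^ny}{4\lambda t},\qquad t^2=|y|^2+O(1).
$$
For $n\ge1$, therefore, $Q$ has infinite volume outside every compact set.

For the $l$-triplet, let $p$ range over a small closed ball in $\mathcal M^-_-$ that is spacelike to $o$. Let $q$ range over the set $Q$ of the pair $o,p$. Then $V(p,q)\le C$.

The volume of $I(p,q)\cap\mathcal M_-$ is positive. By Lorentz invariance it is a continuous function of $(\lambda,\tau_1,\tau_2)$ alone, so it is at least $c$. By Lemma 1, the part of $I(p,q)$ with $t<2$ has volume $O(t_q^{-d/2})$. Hence $W_l\ge c/2$ for large $t_q$, and (1) diverges.

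For the $\Lambda$-triplet, let $q$ range over a small closed ball in $\mathcal M_+^+$ that is spacelike to $i$. Let $p$ range over the time-reversed set $Q$ of the pair $q,i$. Then
$$
V\le\operatorname{vol}I(p,q)+\operatorname{vol}I(p,i)+\operatorname{vol}I(o,q)\le C .
$$
The set $I(o,q)\cap I^-(i)$ has volume at least $c$. By Lemma 1, its part in $I^+(p)$ has volume $O(|t_p|^{-d/2})$. So $W_\Lambda\ge c/2$ for distant $p$, and (1) diverges again. ∎

## 6 The spacelike hypersurface in two dimensions

We turn to the second question of [8]. The reduced collapse model is the half-plane $v\ge u$, with metric $-2\,du\,dv$ and $\mathcal M_+=\{u>0\}$. Take the spacelike hypersurface $\Sigma=\{u+v=1\}$.

**Proposition 6.** *As $\rho\to\infty$, $\langle\mathbf H_{\rm link}\rangle=\rho^2\iint e^{-\rho V}dp\,dq\to\pi^2/6$, which is the value for a null hypersurface.*

*Proof.* Put $\alpha=-u_p>0$. We have $V=V_1+V'$, where
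$$
V_1=u_qv_q-\tfrac12u_q^2\ge\tfrac12u_qv_q .
$$
The term $V'$ is at least as large as each of $A_1=\operatorname{vol}(I(p,q)\cap\mathcal M_-)$ and $A_2=\operatorname{vol}(I^+(p)\cap\mathcal M^-_-)$.

For $0<v_p<1<v_q$ we have $0\le V'-\alpha(v_q-v_p)\le\alpha^2/2$. Rescale $\alpha$ and $u_q$ by $1/\rho$. Dominated convergence gives the limit
$$
\int_0^1dv_p\int_1^\infty\frac{dv_q}{v_q(v_q-v_p)}=\frac{\pi^2}{6}.
$$

Three regions remain, and each contributes $o(1)$.

1. If $v_q\le1$, then $u_q>1-v_q$ and $v_q>\frac12$, so the $q$-integral is $O(\rho^{-2})$. Since $-\alpha\le v_p<1$ and $A_2\ge\alpha^2/2$, the $p$-integral is $O(\rho^{-1/2})$.
2. If $v_q>1$ and $v_p\le0$, then $|v_p|\le\alpha$ and $A_1\ge\alpha v_q$. The contribution is $O(\rho^{-1})$.
3. If $v_p\ge1$, put $\beta=v_p-1$ and $z=\alpha-\beta>0$. Then $A_1=\alpha(v_q-v_p)$ and $A_2=z^2/2$. Using $V'\ge\frac12(A_1+A_2)$ and integrating over $q$ leaves at most
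$$
4\int_0^\infty\!\!\int_0^\infty\frac{e^{-\rho z^2/4}}{(1+\beta)(\beta+z)}\,d\beta\,dz=O(\rho^{-1/2}\log\rho).
$$
∎

## 7 Discussion and outlook

Of Marr's three proposals, only the $z$-triplet survives in higher dimensions. Its middle element ties the molecule to a single horizon generator, around which it occupies a tube of transverse width $\ell$ and null thickness $\ell^2$. At that resolution every transverse hypersurface looks like $v=0$. This is why null and spacelike hypersurfaces agree, and why the discontinuity found in [7] does not occur. The molecule also keeps the original picture of [3], since it crosses both $\mathcal H$ and $\Sigma$.

The price is that the tube has macroscopic affine length, so the coefficient depends on the history of the horizon. Theorem 2 limits this dependence, and Proposition 3 shows that it is really present. The $z$-triplet and the molecule of [5] thus have complementary merits: the first is insensitive to the nature of $\Sigma$, the second to the geometry of $\mathcal H$.

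Two points remain open. We have $Z_{\rm cone}$ and $Z_{\rm stat}$ only as the explicit integrals (3), not in closed form. In curved spacetime we remove the cutoff after taking the continuum limit, and we have justified the opposite order only in the flat collapse model. Finally, like all counts of this kind, ours is kinematical, and identifying it with an entropy would require a dynamics for causal sets.

## References

1. J. D. Bekenstein, Phys. Rev. D 7 (1973) 2333; S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.
2. L. Bombelli, J. Lee, D. Meyer and R. D. Sorkin, Phys. Rev. Lett. 59 (1987) 521.
3. D. Dou, PhD thesis (1999), arXiv:gr-qc/0106024; D. Dou and R. D. Sorkin, Found. Phys. 33 (2003) 279.
4. S. K. Marr, *Black hole entropy from causal sets*, PhD thesis, Imperial College London (2007). Its results are quoted here as reported in [8].
5. C. Barton, A. Counsell, F. Dowker, D. S. W. Gould, I. Jubb and G. Taylor, *Horizon molecules in causal set theory*, arXiv:1909.08620.
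6. V. Homšak and S. Veroni, *Boltzmannian state counting for black hole entropy in causal set theory*, arXiv:2404.11670.
7. L. Machet and J. Wang, *On the horizon entropy of a causal set*, arXiv:2012.06212.
8. D. Dou, *On horizon molecules and entropy in causal sets*, arXiv:2307.04150.
9. R. Penrose, *Any space-time has a plane wave as a limit*, in Differential Geometry and Relativity, Reidel (1976), 271–275.
10. A. Belenchia, D. M. T. Benincasa and F. Dowker, *The continuum limit of a 4-dimensional causal set scalar d'Alembertian*, arXiv:1510.04656.
11. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press (1973).
12. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), Chapter 4.
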